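\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title{Probabilistic Petri Nets with Confusion:\\ Drawing Every Rational Law, Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confusion is the obstacle to running a Petri net by independent local coin tosses. It has been removed from finite occurrence nets by postponing decisions, at the price of extra causal dependencies. We treat all finite safe nets, with arbitrary cycles and confusion, and we determine exactly which distributions can be generated without changing the causal order. A probability measure on the maximal runs of a safe net is generated in this way by a finite safe confusion-free net if and only if the probabilities of its cylinders are computed by a finite automaton with nonnegative weights. The confusion-free net is obtained just by colouring the tokens, with polynomially many bits each. This is a counterpart of Zielonka's theorem for random generation. It follows that every finite safe net has a finite confusion-free colouring in which every finite run has positive probability and almost every run is maximal and fair. It also follows that the Markov nets of Abbes and Benveniste, and the Bernoulli measures on traces over any network topology, are generated exactly by finite confusion-free nets.
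\end{abstract}

\section{Introduction}

A run of a concurrent system is a partial order of events. A probabilistic semantics should therefore give probabilities to partial orders, and these should not depend on the speed of the components. This is easy for \emph{confusion-free} Petri nets. There, every choice is made among a fixed set of alternatives, and it is enough to toss an independent coin for each choice~\cite{VVW}. In a net with \emph{confusion}, the alternatives to an event depend on the progress of events concurrent with it, and it is no longer clear who should toss a coin, or when.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
 pl/.style={circle,draw,minimum size=5mm,inner sep=0pt},
 tr/.style={draw,minimum width=7mm,minimum height=5mm}]
\node[pl,label=above:$p_1$] (p1) at (0,0) {$\bullet$};
\node[pl,label=above:$p_2$] (p2) at (2,0) {$\bullet$};
\node[tr] (a) at (-1,-1) {$a$};
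\node[tr] (c) at (1,-1) {$c$};
\node[tr] (b) at (3,-1) {$b$};
\node[pl,label=right:$p_3$] (p3) at (1,-2) {};
\node[pl,label=right:$p_4$] (p4) at (3,-2) {};
\draw[<->] (p1)--(a); \draw[->] (p1)--(c); \draw[->] (p2)--(c);
\draw[->] (p2)--(b); \draw[->] (c)--(p3); \draw[->] (b)--(p4);
\begin{scope}[xshift=7cm]
\node[pl,label=above:$p_1$] (q1) at (0,0) {$\bullet$};
\node[pl,label=above:$p_2$] (q2) at (2,0) {$\bullet$};
\node[tr] (a2) at (-1,-1) {$a$};
\node[tr] (c2) at (1,-1) {$c$};
\node[tr] (b2) at (3,-1) {$b$};
\node[pl,label=right:$p_3$] (q3) at (1,-2) {};
\draw[<->] (q1)--(a2); \draw[->] (q1)--(c2); \draw[->] (q2)--(c2);
\draw[<->] (q2)--(b2); \draw[->] (c2)--(q3);
\end{scope}
\end{tikzpicture}
\caption{Two cyclic nets with confusion: $N_1$ (left) and $N_2$ (right)}\label{fig:nets}
\end{figure}

Take the net $N_1$ in Fig.~\ref{fig:nets}. Its maximal runs are $a^jc$, for $j\geq0$, and the run in which $b$ is concurrent with infinitely many occurrences of $a$. The single occurrence of $b$ competes with infinitely many occurrences of $c$. If we delay the decision about $b$ until each competitor is either enabled or excluded, we may wait forever. If a scheduler picks among the enabled transitions, then $a$ and $b$ are no longer concurrent.

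Abbes and Benveniste (AB) resolve choices in \emph{branching cells}, which are computed as the run proceeds~\cite{AB06}. This leads to their \emph{Markov nets}~\cite{AB08}. The method requires the unfolding to be \emph{locally finite}, which excludes $N_1$. They later constructed probabilities in the presence of arbitrary confusion~\cite{AB09}, by a measure-theoretic argument that does not produce a finite net. Katoen and Peled~\cite{KP} use agents whose scheduling remains nondeterministic. Bruni, Melgratti and Montanari (BMM) turned AB's method into a compilation~\cite{BMM}. They translate a finite occurrence net into a confusion-free net with persistent places, where additional causal links postpone the decisions. They left cyclic nets as future work, and expected their method to need a regularity assumption.

A second line of work starts from the measures. Bernoulli and uniform measures on infinite traces were introduced in~\cite{AM}, and Markov measures for safe nets in~\cite{Ab19}. Abbes~\cite{Ab17} asked for a distributed and incremental way to generate Bernoulli measures. He obtained it for path and ring networks, with rejection in the second case. Abbes and Jug\'e~\cite{AJ} sample the uniform measure for general topologies by a recursive algorithm that assembles blocks of unbounded size. These samplers are not, in general, finite-state systems with the causal order of the trace they produce. Distributed Markov chains~\cite{DMC} are systems of that kind, but they exclude confusion by definition.

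Without probabilities, Zielonka's theorem~\cite{Z} says that every regular trace language is accepted by finite-state agents that exchange information only at shared actions. There are versions for probabilistic acceptors over acyclic dependence graphs~\cite{JPS} and for weighted automata~\cite{K}. In all of them the actions are supplied from outside, so that confusion is not an issue. A generator has to choose the actions, and it cannot discard a computation that has got stuck.

\subsection*{Problem statement}
BMM ask whether, and under which conditions, concurrency and general probability distributions can coexist in Petri nets. They require that the model be untimed, that concurrent choices be independent, and that all choices be probabilistic. They also require that every linearisation of a process be executable, that these linearisations have equal probability, and that the maximal processes have total probability one. A safe confusion-free net with a coin for each choice has all these properties.

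Let us say that such a net \emph{implements} a probability measure on the runs of $N$ if it is finite and produces runs of $N$ with that distribution and \emph{with their own causal order}. Two questions arise.
\begin{enumerate}
\item Which measures on the runs of a finite safe net have an implementation?
\item Does every finite safe net have an implementation that loses no behaviour and produces maximal runs?
\end{enumerate}

\subsection*{Overview of the approach}
We take decisions early. Each token receives, when it is created, an \emph{address} naming the transition that will consume it. This removes confusion and adds no causal link. The difficulty is to choose the addresses. Tokens created concurrently must get compatible ones, and they must get them with the right joint probabilities. Independent addresses already deadlock almost surely on a ring of four agents~\cite{Ab17}.

Consider finite runs first. Order the transitions, and execute a run by always firing its least available transition. A weighted automaton then becomes a sequential Markov chain. We extend each state of this chain with a \emph{forecast}. For every transition $t$, the forecast names the state in which the chain will next fire a transition greater than $t$. Two facts make the construction work. The forecasts again form a finite Markov chain. Moreover, the forecast needed by an event can be read off its input tokens, even though the sequential execution may have made arbitrarily many concurrent moves in the meantime. So the event does not have to wait for these moves.

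The size of the resulting net does not depend on the numerical values of the weights. We can therefore reach infinite runs by approximation, keeping the net fixed and letting its probabilities converge.

Several ingredients are borrowed. Lexicographic normal forms are a standard tool for weighted trace languages~\cite{DG,K}. Decompositions by induction on the alphabet occur in~\cite{BM,AJ}. Addresses correspond to the determinacy condition of~\cite{DMC}, and forecasts are prophecy variables in the sense of~\cite{AL}. The use of hidden independent choices to explain correlated events goes back to~\cite{VVW}.

\subsection*{Contribution}
We answer both questions, for all finite safe nets.
\begin{enumerate}
\item A measure on maximal runs has an implementation if and only if it is \emph{rational}, that is, the probability that a run starts with a word $w$ is computed from $w$ by a finite automaton with nonnegative weights (Theorem~\ref{thm:main}). A colouring of the tokens always suffices. The same theorem characterises the implementable measures on arbitrary runs.
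\item Every finite safe net has a colouring in which every finite run has positive probability and almost every run is maximal and fair (Theorem~\ref{thm:exists}).
\end{enumerate}
The first result covers AB's Markov nets, and so provides a compilation for cyclic nets that preserves their probabilities. It also covers all Bernoulli and Markov measures.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the model. We construct implementations for finite runs in Section~\ref{sec:finite} and derive the characterisation in Section~\ref{sec:infinite}. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:limits} shows which features of the results are unavoidable. The proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A \emph{weighted automaton} $\cA$ over an alphabet $T$, with $k$ states, consists of a row vector $\alpha$, matrices $M(t)$ for $t\in T$, and a column vector $\beta$. All have dimension $k$ and nonnegative real entries. It computes $\cA(w)=\alpha M(w)\beta$, where $M(t_1\cdots t_L)=M(t_1)\cdots M(t_L)$. The sum and the pointwise product of functions computed with $k$ and $k'$ states are computed with $k+k'$ and $kk'$ states, respectively. A deterministic automaton, reading in either direction, is a weighted automaton for the indicator of its language.

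\subsection{Petri nets, runs and laws}
We fix a finite safe net $N=(P,T,F,m_0)$ and put $n=|T|$. The sets $T$ and $m_0$, and all presets $\pre t$ and postsets $\post t$, are nonempty. We write $t:X\to Y$ when $\pre t=X$ and $\post t=Y$. Two transitions $t,u$ are \emph{independent} if $\pre t\cup\post t$ and $\pre u\cup\post u$ are disjoint, and \emph{dependent} otherwise. Connectedness of a set of transitions refers to the dependence graph.

A \emph{run} from a reachable marking $m$ is a configuration, finite or infinite, of the unfolding of $N$ from $m$~\cite{NPW}. By default, $m=m_0$. The \emph{label} of an event is the transition of which it is an occurrence. We write $\down e$ for the finite set consisting of $e$ and its causes, and $|x|_t$ for the number of occurrences of $t$ in $x$. A \emph{prefix} of a run is a run contained in it. We use the following standard facts~\cite{NPW,Traces}.
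\begin{itemize}
\item Each finite or infinite firing sequence $w=t_1t_2\cdots$ defines a run $[w]$, and every run arises in this way. Its causal order is generated by the pairs $i<j$ with $t_i,t_j$ dependent. A run is determined by its labelled partial order.
\item If a finite run $x$ leads from $m$ to the marking $mx$, then the runs containing $x$ are the concatenations $x\cdot\omega$, where $\omega$ is a run from $mx$.
\item A run is maximal if and only if no transition finds all its input tokens among those that the run leaves unconsumed.
\end{itemize}

For a finite run $x$, the \emph{cylinder} $\up x$ is the set of runs containing $x$. A \emph{law} is a probability measure $\mu$ on the $\sigma$-algebra generated by the cylinders. It is \emph{maximal} if almost every run is maximal, \emph{terminating} if almost every run is finite, and \emph{positive} if every cylinder has positive probability. Its \emph{cylinder function} is
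\[
f_\mu(w)=\begin{cases}\mu(\up[w])&\text{if $w\in T^*$ is a firing sequence,}\\0&\text{otherwise.}\end{cases}
\]
The intersection of two cylinders is a cylinder or is empty, so $f_\mu$ determines $\mu$. Convergence of laws means pointwise convergence of their cylinder functions.

\begin{defi}[Rational and finitely generated laws]
A law $\mu$ is \emph{rational} if $f_\mu$ is computed by a weighted automaton. It is \emph{finitely generated} if there are laws $\mu_1,\dots,\mu_k$, each on the runs from some reachable marking, and nonnegative numbers $\alpha_i$ and $M(t)_{ij}$, such that
\[
f_\mu=\sum_i\alpha_if_{\mu_i},\qquad f_{\mu_i}(tw)=\sum_jM(t)_{ij}\,f_{\mu_j}(w)\quad(t\in T,\ w\in T^*).
\]
\end{defi}

A finitely generated law is rational, with $\beta=(1,\dots,1)^{\mathsf T}$. Rationality asks for less: the states of the automaton need not stand for laws, and the matrices of independent transitions need not commute.

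\subsection{Confusion-free nets and implementations}
We call a safe net \emph{confusion-free} if any two transitions enabled at the same reachable marking have equal or disjoint presets. This is the property that BMM establish for their nets, and it excludes both symmetric and asymmetric confusion. A \emph{cell} is the set of all transitions with a given preset, when that set is nonempty.

A \emph{probabilistic net} is a finite net with a set of initial markings, a probability distribution $\iota$ on that set, and a probability distribution $\cP$ on each cell. It must be safe and confusion-free from each initial marking. Its behaviour is described by a known fact~\cite{VVW}.

\begin{lem}[Independent choices]\label{lem:product}
For each reachable marking $m'$ of a probabilistic net there is a unique law $\lambda_{m'}$ on the runs from $m'$ with $\lambda_{m'}(\up x)=\prod_{e\in x}\cP(e)$ for all finite $x$. This law is maximal.
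\end{lem}

The \emph{random run} of a probabilistic net is obtained by drawing $m'$ from $\iota$ and then a run from $\lambda_{m'}$.

\begin{defi}[Implementation]
An \emph{implementation} of $N$ is a probabilistic net with a partial map $\pi$ from its transitions to $T$. Transitions outside the domain of $\pi$ are \emph{auxiliary}. In every run $\omega'$, the non-auxiliary events, labelled by $\pi$ and ordered by causality, must form a run $\pi(\omega')$ of $N$. The implemented law is the distribution of $\pi(\omega')$ for the random run $\omega'$.
\end{defi}

Our constructions produce implementations of a very special form.

\begin{defi}[Colouring]
A \emph{colouring} of $N$ with a finite set $C$ of colours has places $P\times C$, each with an \emph{address} in $T\cup\{\bot\}$. Its initial markings are graphs of maps $m_0\to C$. Its transitions are some of the triples $(t,\gamma,\gamma')$ with $\gamma:\pre t\to C$ and $\gamma':\post t\to C$, such that every place $(p,\gamma(p))$ has address $t$. The preset and postset of this transition are the graphs of $\gamma$ and $\gamma'$, and $\pi(t,\gamma,\gamma')=t$. The colouring comes with distributions $\iota$ and $\cP$ as above.
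\end{defi}

\begin{lem}\label{lem:colouring}
Every colouring is safe and confusion-free, and is an implementation of $N$. Its law $\mu$ satisfies
\begin{equation}\label{eq:poly}
f_\mu(t_1\cdots t_L)=\sum\iota(m')\,\cP(t'_1)\cdots\cP(t'_L),
\end{equation}
where the sum is over the initial markings $m'$ and the firing sequences $t'_1\cdots t'_L$ from $m'$ with $\pi(t'_i)=t_i$ for all $i$.
\end{lem}

The image of a maximal run of a colouring need not be maximal in $N$, since tokens may wait for each other forever. Maximality of the implemented law is thus a real constraint.

\section{From Weighted Automata to Confusion-Free Nets}\label{sec:finite}

In this section we implement terminating laws. Identify $T$ with $\{1,\dots,n\}$. The lexicographic \emph{normal form} $\nf(x)=t_1\cdots t_L$ of a finite run $x$ is defined by letting $t_{i+1}$ be the least label of a minimal event of $x\setminus[t_1\cdots t_i]$. We fix a terminating law $\mu$ and a weighted automaton $\cA=(\alpha,M,\beta)$ with $k$ states such that
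\begin{equation}\label{eq:atoms}
\mu(\{x\})=\cA(\nf(x))\qquad\text{for every finite run }x.
\end{equation}

\subsection{Plans}

\begin{defi}[Plans and schedules]
A \emph{plan} is a map $d:m\to T\cup\{\bot\}$, where $m$ is a reachable marking. A transition $t$ is \emph{ready} in $d$ if $\pre t\subseteq m$ and $d(p)=t$ for all $p\in\pre t$. The plan is \emph{final} if all its values are $\bot$. Its \emph{rank} $r(d)$ is its least ready transition, or $n+1$ if it is final. Other plans have no rank.

We write $d\to d'$ if $t=r(d)\leq n$, the domain of $d'$ is $mt$, and $d'$ agrees with $d$ on $m\setminus\pre t$. A \emph{schedule} is a path $d_0\to\cdots\to d_L$ from a plan with domain $m_0$ to a final plan. Its \emph{word} is $r(d_0)\cdots r(d_{L-1})$.
\end{defi}

\begin{lem}\label{lem:plans}
Taking words is a bijection from schedules to normal forms of finite runs. In a schedule, $d_i(p)$ is the transition that consumes the token lying in $p$ at time $i$, or $\bot$ if that token is never consumed.
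\end{lem}

The usual normalisation of weights, or Doob transform, now gives a sequential sampler.

\begin{lem}\label{lem:chain}
There is a Markov chain $X_0,X_1,\dots,X_L$ on a set $Q$ of at most $k(n+2)^{|P|}$ states, each of which carries a plan, with the following properties. It stops at the first final plan, which it reaches almost surely. Its plans form a schedule. The word of this schedule is $\nf(x)$ with probability $\mu(\{x\})$.
\end{lem}

We write $r(q)$ for the rank of the plan of $q\in Q$, and speak of readiness in $q$ in the same way.

\subsection{Forecasts}

\begin{defi}[Forecast]
For $0\leq i\leq L$ and $0\leq s\leq n$, let
\[
\tau_i(s)=\min\{j\geq i\mid r(X_j)>s\},\qquad S_i(s)=X_{\tau_i(s)}.
\]
The tuple $S_i=(S_i(0),\dots,S_i(n))$ is the \emph{forecast} at time $i$. Note that $S_i(0)=X_i$.
\end{defi}

Write $\Pr_q$ for the chain started at $q$. If a forecast $\sigma$ occurs with positive probability and $\sigma(0)$ is not final, put
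\[
\kappa(\sigma,\sigma')={\Pr}_{\sigma(0)}(S_1=\sigma'\mid S_0=\sigma).
\]

\begin{lem}[Forecasts are Markovian]\label{lem:markov}
The sequence $S_0,\dots,S_L$ is a Markov chain with transition probabilities $\kappa$.
\end{lem}

Give the initial tokens the colour $S_0$, and the tokens produced by the $j$-th firing the colour $S_j$. The next lemma is the main step of the construction.

\begin{lem}[Forecasts are local]\label{lem:local}
Let $i<L$ and $t=r(X_i)$. For $p\in\pre t$, let $\gamma(p)$ be the colour of the token in $p$ at time $i$. Then $t$ is ready in $\gamma(p)(0)$ for at least one $p\in\pre t$, and for every such $p$,
\[
S_i(s)=\gamma(p)\bigl(\max(s,t-1)\bigr)\qquad(0\leq s\leq n).
\]
\end{lem}

\begin{exa}
Take the net $N_2$ of Fig.~\ref{fig:nets}, with $a<b<c$, and a law carried by the runs $a^ib^jc$. The sequential sampler fires every $a$ before the first $b$. The initial forecast is $S_0=(X_0,X_i,X_{i+j},X_{i+j+1})$. From the colour $S_0$ of its input token, the first $b$ recovers $S_i=(X_i,X_i,X_{i+j},X_{i+j+1})$, so it can fire at once. The occurrences of $a$ then sample a path from $X_0$ to $X_i$, while those of $b$ concurrently sample a path from $X_i$ to $X_{i+j}$. The initial draw fixes the endpoints of the two paths, and their lengths are decided locally.
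\end{exa}

\subsection{Encoding forecasts as a confusion-free net}

Call $(t,\gamma)$ \emph{possible} if, with positive probability, some firing of $t$ consumes tokens coloured by $\gamma$. By Lemma~\ref{lem:local}, a possible pair determines the forecast $\sigma_{t,\gamma}$ just before that firing.

\begin{defi}[Forecast net]
The \emph{forecast net} is the following colouring of $N$, with colours $Q^{n+1}$.
\begin{itemize}
\item The address of $(p,\sigma)$ is the value at $p$ of the plan of $\sigma(0)$, or $\bot$ if this is undefined.
\item For each $\sigma$ with $\Pr(S_0=\sigma)>0$ there is an initial marking $m_0\times\{\sigma\}$, with that probability.
\item For each possible $(t,\gamma)$ and each $\sigma'$ with $\kappa(\sigma_{t,\gamma},\sigma')>0$ there is a transition with that probability. It consumes the graph of $\gamma$ and produces $\post t\times\{\sigma'\}$.
\end{itemize}
\end{defi}

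\begin{thm}\label{thm:finite}
If a terminating law $\mu$ satisfies~\eqref{eq:atoms} for an automaton with $k$ states, then the forecast net implements $\mu$. Its number of colours is at most
\[
\chi(k)=\bigl(k(n+2)^{|P|}\bigr)^{n+1}.
\]
\end{thm}

\section{From Finite to Infinite Runs}\label{sec:infinite}

Lexicographic execution can starve part of an infinite run, so Section~\ref{sec:finite} does not apply directly. We use the fact that the bound $\chi(k)$ is independent of the weights.

\begin{lem}[Closure]\label{lem:closure}
If a sequence of laws, each implemented by a colouring with at most $h$ colours, converges to $\mu$, then $\mu$ is implemented by a colouring with at most $h$ colours.
\end{lem}

It remains to approximate a law by terminating laws whose automata have a bounded number of states. For a finitely generated law, we delete each event with a small probability, together with everything above it.

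\begin{lem}[Thinning]\label{lem:thin}
A law with $k$ generators is a limit of terminating laws that satisfy~\eqref{eq:atoms} with $k$ states.
\end{lem}

The formula for the thinned law involves subtractions, and for a law that is only known to be rational it might produce negative weights. We need another way to choose a long finite prefix of a run. It must use nonnegative weights that depend on the prefix alone. The idea is to guess the set $A$ of transitions that occur infinitely often, and to stop each connected component of $A$ at a random time.

For $A\subseteq T$, let $A^\perp$ be the set of transitions independent of every member of $A$. Fix a set $R_A$ containing exactly one transition from each connected component of $A$.

\begin{defi}[Cuts]
For a finite run $x$, let $y_A(x)$ be the union of the sets $\down e$, for $e\in x$ with label in $R_A$. We call $x$ an \emph{$A$-cut} if all events of $x\setminus y_A(x)$ have labels in $A^\perp$, and no transition of $A^\perp$ is enabled after $x$. For $\delta,\eps\in(0,1)$, put
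\begin{align*}
\phi^A_\delta(x)&=\prod_{a\in A}\bigl(1-(1-\delta)^{|x|_a}\bigr)\prod_{b\notin A}(1-\delta)^{|x|_b},\\
\rho_{\delta,\eps}(x)&=\sum_{A\,:\,x\text{ is an $A$-cut}}\phi^A_\delta(x)\prod_{a\in R_A}\eps(1-\eps)^{|x|_a}.
\end{align*}
\end{defi}

\begin{lem}[Approximate partition of unity]\label{lem:cuts}
On firing sequences, $w\mapsto\rho_{\delta,\eps}([w])$ is computed by a weighted automaton with at most $2^{|P|+3n}$ states. For a maximal run $\omega$ and a finite run $u$, let $\Sigma_{\delta,\eps}(u,\omega)$ be the sum of $\rho_{\delta,\eps}(x)$ over the finite runs $x$ with $u\subseteq x\subseteq\omega$. Then $\Sigma_{\delta,\eps}(u,\omega)\leq2^n$, and
\[
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \bigl|\Sigma_{\delta,\eps}(u,\omega)-\mathbf 1_{\up u}(\omega)\bigr|=0.
\]
\end{lem}

We can now state the main result.

\begin{thm}[Characterisation]\label{thm:main}
For a law $\mu$ on the runs of a finite safe net $N$, the following are equivalent:
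\begin{enumerate}
\item $\mu$ has an implementation;
\item $\mu$ is implemented by a colouring of $N$;
\item $\mu$ is finitely generated.
\end{enumerate}
If $\mu$ is maximal, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $\mu$ is rational.
\end{enumerate}
Given $k$ generators in (3), $\chi(k)$ colours suffice. Given an automaton with $k$ states in (4), $\chi(2^{|P|+3n}k)$ colours suffice.
\end{thm}

In both cases the number of bits in a colour is polynomial in $|P|$, $n$ and $\log k$. The passage to the limit can be made effective.

\begin{prop}\label{prop:effective}
Suppose the numbers given in (3), or in (4) for a maximal law, are rational, or real algebraic. Then a colouring as in Theorem~\ref{thm:main} can be computed, with probabilities of the same kind.
\end{prop}

\section{Probabilistic Semantics of Safe Nets}\label{sec:apps}

\subsection{Arbitrary safe nets}
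We first answer the second question of the Introduction. To exclude degenerate solutions, we ask that every finite behaviour that remains possible forever should keep occurring. This is a strong form of Best's $\infty$-fairness~\cite{Best}.

\begin{defi}[Fair run]
A run $\omega$ is \emph{fair} if the following holds for every marking $m$ that is reachable after each finite prefix of $\omega$, and for every finite firing sequence $v$ from $m$. Each finite prefix of $\omega$ is contained in a finite run $x$ that leads to $m$ and satisfies $x\cdot[v]\subseteq\omega$.
\end{defi}

\begin{thm}[Existence]\label{thm:exists}
For every finite safe net $N$ one can compute a colouring, with at most $\chi(2^{2|P|+n})$ colours and with algebraic probabilities, whose law is positive and under which almost every run is fair and maximal. Every maximal run of $N$ is the image of a maximal run of this colouring.
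\end{thm}

The law first follows a random finite run to a recurrent marking. It then follows, in each independent component, the uniform measure of~\cite{Ab19}. The recurrence properties of that measure are studied in~\cite{AMC}; we prove directly what we need.

\subsection{Markov and Bernoulli measures}
Following~\cite{Ab19}, a \emph{Markov measure} is a family of laws $\mu_m$, one from each reachable marking $m$, such that $f_{\mu_m}(vw)=f_{\mu_m}(v)f_{\mu_{mv}}(w)$ for every firing sequence $v$ from $m$ and every word $w$. These laws serve as generators, which gives the next corollary at once.

\begin{cor}\label{cor:markov}
The law $\mu_{m_0}$ of any Markov measure is implemented by a colouring with at most $\chi(k)$ colours, where $k$ is the number of reachable markings.
\end{cor}

\begin{exa}[Arbitrary networks]
Consider agents with alphabets $\Sigma_1,\dots,\Sigma_h$ that synchronise on shared letters. Take one marked place for each agent, and attach each letter by self-loops to the places of its agents. The runs of this net are the finite and infinite traces of the network. There is a single marking, so every Bernoulli measure~\cite{AM}, including the uniform one, falls under Corollary~\ref{cor:markov}.

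The colouring is then the following protocol. Each agent has one of at most $(n+2)^{h(n+1)}$ states, which determines its next action, if any. When all participants of an action are ready, they perform it and draw their next states together. Apart from the random initial state and the possibility of halting, this is a distributed Markov chain~\cite{DMC}. It generates the measure exactly, on any topology, without rejection and without any communication outside the generated actions once it has started. This solves the distributed generation problem of~\cite{Ab17} for agents with finite memory. The local sources used there are memoryless.
\end{exa}

\subsection{Abbes and Benveniste's Markov nets}
Two events $e,e'$ are in \emph{immediate conflict} if $(e,e')$ is the only conflicting pair in $\down e\times\down{e'}$. A \emph{stopping prefix} is a set of events closed under causes and immediate conflict. An unfolding is \emph{locally finite} if each event lies in a finite stopping prefix.

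A Markov net is a safe net with locally finite unfolding, together with a distribution on the maximal configurations of each isomorphism class of branching cells. We use only the following result of~\cite{AB06,AB08}. Let $\cM$ be the set of markings reached by finite recursively stopped configurations; it contains $m_0$. The Markov net defines a maximal law $\mu_m$ from each $m\in\cM$. If $v$ is a maximal configuration of a finite stopping prefix of the unfolding from $m$, then $mv\in\cM$ and
\begin{equation}\label{eq:AB}
\mu_m(\up(v\cdot x))=\mu_m(\up v)\,\mu_{mv}(\up x)\qquad\text{for all finite runs $x$ from $mv$.}
\end{equation}
This is weaker than being a Markov measure, since $v$ is not arbitrary.

\begin{thm}\label{thm:AB}
The law $\mu_{m_0}$ of every Markov net is implemented by a colouring.
\end{thm}

\section{Limits of Confusion Removal}\label{sec:limits}

Rationality is a real restriction, and the usual interleaving semantics can violate it.

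\begin{prop}\label{prop:race}
In $N_2$, fire at each step an enabled transition chosen uniformly at random. The resulting law has no implementation.
\end{prop}

Theorem~\ref{thm:exists} uses hidden colours and a random initial marking, and it guarantees maximality only almost surely. The net $N_1$ shows that all three features are needed.

\begin{prop}\label{prop:needed}
Let $\mu$ be a positive maximal law of $N_1$.
\begin{enumerate}
\item $\mu$ is not the law $\mu_{m_0}$ of a Markov measure.
\item Every implementation of $\mu$ without auxiliary transitions has at least two initial markings.
\item Every implementation of $\mu$ has a maximal run whose image is not maximal.
\end{enumerate}
\end{prop}

Finally, the number of colours has to be exponential.

\begin{prop}\label{prop:lower}
For each $\ell\geq1$ there is a safe acyclic net of size $O(\ell)$ such that every colouring with a positive maximal law has at least $2^{\ell/4}$ colours.
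\end{prop}

\section{Conclusion and Future Work}

Concurrency and probability coexist in every finite safe net. For a law on maximal runs, a finite sequential description by nonnegative weights is necessary and sufficient for generation by finitely many kinds of independent local choices. Cycles and confusion impose no further condition, and no causal dependency has to be added.

The construction has two costs. First, although the resulting net runs locally, it is computed from the global state space. It does not have the compositionality of BMM's construction, which remains an advantage of theirs on finite occurrence nets. Second, early decisions preserve runs and their probabilities, but not the moment at which a choice is made. Our results therefore concern closed systems, in which every choice is probabilistic.

We leave open which nets admit a compositional colouring, and which laws can be implemented when some choices belong to an environment. It would also be useful to know how much auxiliary transitions can reduce the size of an implementation, since Proposition~\ref{prop:lower} applies only to colourings.

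\appendix

\section{Proofs of results in Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Group the events of the unfolding from $m'$ by their sets of input conditions. Each group is a copy of a cell. Draw one event in each group, independently and according to $\cP$. Let $\omega$ be the set of events $e$ such that every event of $\down e$ is drawn. It is closed under causes.

Suppose $\omega$ contains a conflict. Choose distinct $e,e'\in\omega$ that share an input condition, with $\down e\cup\down{e'}$ as small as possible. By minimality, their strict causes form a run after which both are enabled. Their transitions have overlapping presets, hence equal presets. By safety, $e$ and $e'$ are in the same group, which is impossible. So $\omega$ is a run.

Suppose an event could be added to $\omega$. The drawn event of its group has the same strict causes. It therefore belongs to $\omega$ and has consumed the required conditions, a contradiction. So $\omega$ is maximal.

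A finite run is contained in $\omega$ exactly when all its events are drawn. They lie in distinct groups, which gives the product formula. Uniqueness holds because cylinders determine a law.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colouring}]
By induction on firing sequences, and because $N$ is safe, every reachable marking is the graph of a map $m\to C$ with $m$ reachable in $N$. So the colouring is safe, and erasing colours turns each of its runs into a run of $N$ with the same causal order. If two enabled transitions share an input place, then both are mapped to the address $t$ of that place. Both consume the tokens lying over $\pre t$, so their presets are equal.

Finally, $\pi(\omega')$ contains $[t_1\cdots t_L]$ if and only if $\omega'$ contains $[t'_1\cdots t'_L]$ for a sequence as in~\eqref{eq:poly}, and this sequence is then unique. Lemma~\ref{lem:product} gives the formula.
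\end{proof}

\section{Proofs of results in Section~\ref{sec:finite}}

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
For a firing sequence $w=t_1\cdots t_L$, let $d^w_i$ map each token present at time $i$ to the transition that consumes it in $w$, or to $\bot$. We claim that $t$ is ready in $d^w_i$ if and only if $t$ labels a minimal event of $[w]\setminus[t_1\cdots t_i]$.

An event is minimal there exactly when all its input tokens are present at time $i$. In that case its label is ready. Conversely, suppose $t$ is ready. Each token in $\pre t$ stays in place until an occurrence of $t$ consumes it. So all of them are present at the next occurrence of $t$, and by safety they are its inputs. This proves the claim. Hence $w$ is a normal form if and only if $(d^w_i)_i$ is a schedule with word $w$.

Now take any schedule $(d_i)_i$. Its word $w$ is a firing sequence. The value given to a token is constant during its life. That value is $t$ if $t$ consumes the token, and it is $\bot$ if the token survives to the final plan. So $d_i=d^w_i$ for all $i$.
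\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Consider the pairs $q=(j,d)$ of a state of $\cA$ and a plan. There are at most $k(n+2)^{|P|}$ of them. If $d\to d'$, give the edge from $q=(j,d)$ to $q'=(j',d')$ the weight $W(q,q')=M(r(d))_{jj'}$. Give $q$ the initial weight $\alpha(q)=\alpha_j$ if $d$ has domain $m_0$, and the final weight $\beta_j$ if $d$ is final. All other weights are zero. By Lemma~\ref{lem:plans} and~\eqref{eq:atoms}, the complete paths with word $\nf(x)$ have total weight $\mu(\{x\})$, and all complete paths together have weight $1$.

Let $Q$ consist of the pairs that lie on a complete path of positive weight. For $q\in Q$, let $H(q)$ be the total weight of the paths from $q$ to final pairs, including the final weight. Then $H(q)>0$. Also $H(q)<\infty$, because $q$ is reached with positive weight and the total weight is $1$. Define initial and transition probabilities by
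\[
\alpha(q)H(q)\qquad\text{and}\qquad W(q,q')H(q')/H(q).
\]
These are distributions, since $\sum_q\alpha(q)H(q)=1$ and $H(q)=\sum_{q'}W(q,q')H(q')$ for non-final $q$. Along a complete path the factors $H$ telescope, so its probability equals its weight. These probabilities sum to $1$, so the chain stops almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
For $j<L$, the definition gives
\[
S_j(s)=X_j\ \text{ if }s<r(X_j),\qquad S_j(s)=S_{j+1}(s)\ \text{ if }s\geq r(X_j).
\]
So $S_j$ is a function of $X_j$ and $S_{j+1}$. A history $\{S_0=\sigma_0,\dots,S_i=\sigma_i\}$ of positive probability is therefore the same event as
\[
\{X_0=\sigma_0(0),\dots,X_i=\sigma_i(0)\}\cap\{S_i=\sigma_i\}.
\]
Suppose $\sigma_i(0)$ is not final. The pair $(S_i,S_{i+1})$ is computed from $X_i,X_{i+1},\dots$ in the same way as $(S_0,S_1)$ is computed from $X_0,X_1,\dots$. By the Markov property of $X$, the conditional probability of $S_{i+1}=\sigma'$ given the history is $\Pr_{\sigma_i(0)}(S_1=\sigma'\mid S_0=\sigma_i)$.
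\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Consider the time at which the youngest of the tokens in $\pre t$ was created, counting initial tokens as created at time $0$. All of them are present at that time, and by Lemma~\ref{lem:plans} the plan maps them to $t$. This proves the first assertion.

Let $p\in\pre t$ be any place such that $t$ is ready in $\gamma(p)(0)$. Let $j\leq i$ be the creation time of its token, so that $\gamma(p)=S_j$ and $t$ is ready in $X_j$. Distinct ready transitions have disjoint presets. So $t$ stays ready from time $j$ until it next fires. That firing consumes our token in $p$, and hence it is the firing from time $i$ to time $i+1$. The chain always fires the least ready transition, so
\[
r(X_j),\dots,r(X_{i-1})\leq t-1,\qquad r(X_i)=t.
\]
It follows that $\tau_j(s)=\tau_i(s)$ for $s\geq t-1$. For $s\leq t-1$ we have $\tau_i(s)=i=\tau_j(t-1)$. This is the stated formula.
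\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:plans}, the input places of a possible pair $(t,\gamma)$ have address $t$. The cells correspond to the possible pairs, and $\kappa(\sigma_{t,\gamma},\cdot)$ is a distribution. So the forecast net is a colouring, with $|Q|^{n+1}\leq\chi(k)$ colours.

Let $\xi=(\sigma_0,\dots,\sigma_L)$ be a complete sequence of forecasts of positive probability. Colouring its tokens gives a firing sequence of the forecast net from $m_0\times\{\sigma_0\}$. Let $x'_\xi$ be its run. By Lemma~\ref{lem:local}, the $(i+1)$-th transition has probability $\kappa(\sigma_i,\sigma_{i+1})$. At the end all tokens have address $\bot$, so $x'_\xi$ is maximal and its cylinder is a singleton. By Lemmas~\ref{lem:product} and~\ref{lem:markov}, the net produces this initial marking and this run with probability
\[
\Pr(S_0=\sigma_0)\prod_{i<L}\kappa(\sigma_i,\sigma_{i+1})=\Pr(\xi).
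\]

The initial marking and the run determine $\xi$. Indeed, the initial marking gives $\sigma_0$. The normal form of $\pi(x'_\xi)$ gives the order in which the events were fired, and the output colour of the $i$-th event is $\sigma_i$.

The numbers $\Pr(\xi)$ sum to $1$. So these distinct outcomes carry the whole distribution of the random run. By Lemma~\ref{lem:chain}, their images have law $\mu$.
\end{proof}

\section{Proofs of results in Section~\ref{sec:infinite}}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Up to renaming colours and ignoring probabilities, there are finitely many colourings with at most $h$ colours. Pass to a subsequence on which the net is the same. The probabilities range over a finite product of simplices, so they converge along a further subsequence. By~\eqref{eq:poly}, each value of the cylinder function is a polynomial in them. The colouring with the limit probabilities therefore implements $\mu$. Transitions and initial markings of probability zero can be deleted.
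\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Fix $\eps\in(0,1)$. Draw $\omega$ from $\mu$ and strike each event independently with probability $\eps$. Keep the events $e$ such that no event of $\down e$ is struck, and let $\mu_\eps$ be the law of the result. The occurrences of each transition form a chain, so $\mu_\eps$ is terminating. Also $f_{\mu_\eps}(w)=(1-\eps)^{|w|}f_\mu(w)$, so $\mu_\eps\to\mu$ as $\eps\to0$.

The result is $x=[w]$ exactly when $x\subseteq\omega$, no event of $x$ is struck, and all minimal events of $\omega\setminus x$ are struck. These minimal events have pairwise independent labels. Denote the set of these labels by $\min(\omega\setminus x)$. Let $D$ range over the sets of pairwise independent transitions, each written as a word in any order. The identity $\eps^{|J|}=\sum_{D\subseteq J}(\eps-1)^{|D|}$ gives
\begin{align*}
\mu_\eps(\{x\})&=(1-\eps)^{|w|}\int_{\up x}\eps^{|\min(\omega\setminus x)|}\,d\mu(\omega)\\
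&=(1-\eps)^{|w|}\sum_D(\eps-1)^{|D|}f_\mu(wD)
=(1-\eps)^{|w|}\,\alpha M(w)\beta^\eps,
\end{align*}
where
\[
\beta^\eps_j=\sum_D(\eps-1)^{|D|}f_{\mu_j}(D)=\int\eps^{|\min\omega|}\,d\mu_j(\omega)>0.
\]
So $\mu_\eps$ satisfies~\eqref{eq:atoms} for the automaton $(\alpha,(1-\eps)M,\beta^\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
\emph{The automaton.} Fix $A$. Read $w$ from right to left, storing the set $Y$ of labels of the events of $y_A([w])$ met so far. The next position belongs to $y_A([w])$ exactly when its label is in $R_A$ or depends on a member of $Y$. So $2^n$ states check the first condition on an $A$-cut. The reachability graph checks the second, with at most $2^{|P|}$ states. Each factor $1-(1-\delta)^{|x|_a}$ is the upper right entry of
\[
\begin{pmatrix}1-\delta&\delta\\0&1\end{pmatrix}^{|x|_a}
\]
and needs two states. The other factors need one state each. Multiplying, and summing over $A$, gives at most $2^{|P|+3n}$ states.

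\emph{The cuts inside a run.} Fix $\omega$, $u$ and $A$. We claim that for each $\ell\in\mathbb N^{R_A}$ there is at most one $A$-cut $x\subseteq\omega$ with $|x|_a=\ell_a$ for all $a\in R_A$.

For such a cut, $y_A(x)$ is the downward closure $y_\ell$ of the first $\ell_a$ occurrences in $\omega$ of each $a\in R_A$. Let $z_\ell$ be the set of $e\in\omega\setminus y_\ell$ such that all events of $\down e\setminus y_\ell$ have labels in $A^\perp$. Then $x\setminus y_\ell\subseteq z_\ell$. A minimal element of $z_\ell\setminus x$ would be enabled after $x$ and have its label in $A^\perp$. So $x=y_\ell\cup z_\ell$, which proves the claim. Denote this cut by $x_\ell$ when it exists.

Now let the $\ell_a$ be independent random variables with $\Pr(\ell_a=j)=\eps(1-\eps)^j$ for $j\geq0$. The contribution of $A$ to $\Sigma_{\delta,\eps}(u,\omega)$ is
\[
\Sigma^A=\mathbb E\bigl[\phi^A_\delta(x_\ell)\,;\ x_\ell\text{ exists and contains }u\bigr]\leq1.
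\]
This gives the bound $2^n$. We say that $\ell$ is large when all its coordinates are large, a vacuous condition if $A=\emptyset$. For any fixed threshold, $\ell$ is large with probability tending to $1$ as $\eps\to0$.

\emph{The limit.} Let $B$ be the set of transitions that occur infinitely often in $\omega$. If some $a\in A$ is not in $B$, then $\Sigma^A\leq1-(1-\delta)^{|\omega|_a}$. This tends to $0$ with $\delta$, uniformly in $\eps$.

From now on assume $A\subseteq B$. An event has finitely many causes, so it lies below all but finitely many occurrences of any transition of $B$ on which its label depends. Applying this along a dependence path in $A$ that ends in $R_A$, we obtain:
\begin{equation}\label{eq:absorb}
\text{each event of $\omega$ with label outside $A^\perp$ belongs to $y_\ell$ for all large $\ell$.}
\end{equation}
Suppose some $b\in B$ is outside $A\cup A^\perp$. By~\eqref{eq:absorb}, $|y_\ell|_b$ tends to infinity with $\ell$. The factor $(1-\delta)^{|x_\ell|_b}$ then forces $\Sigma^A\to0$ as $\eps\to0$.

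There remains the case $A\subseteq B\subseteq A\cup A^\perp$. Call an event of $\omega$ \emph{exceptional} if its label is outside $A\cup A^\perp$. There are finitely many exceptional events, and for large $\ell$ they all lie in $y_\ell$. A causal chain that starts in $\omega\setminus y_\ell$ stays there, and it can be refined so that consecutive labels are dependent. So it cannot pass between $A$ and $A^\perp$. Hence, for large $\ell$, the set $z_\ell$ consists of all events of $\omega\setminus y_\ell$ with labels in $A^\perp$.

If $B\neq A$, this set is infinite. Then $x_\ell$ does not exist for large $\ell$, and $\Sigma^A\to0$ as $\eps\to0$.

Finally let $B=A$. For large $\ell$, the run $x=y_\ell\cup z_\ell$ is finite and all labels in $\omega\setminus x$ belong to $A$. A transition of $A^\perp$ enabled after $x$ would keep its input tokens throughout $\omega$. This is impossible, because $\omega$ is maximal.

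We must also check that $|x|_a=\ell_a$ for $a\in R_A$. Take a chain with consecutive labels dependent that joins two different components of $A$. Its first event outside the starting component is exceptional. So only finitely many occurrences of $a$ lie below occurrences of other members of $R_A$, and $|x|_a=\ell_a$ for large $\ell$. Thus $x_\ell$ exists and equals $x$.

By~\eqref{eq:absorb} and the description of $z_\ell$, each event of $\omega$ belongs to $x_\ell$ for all large $\ell$. Therefore
\[
\lim_{\eps\to0}\Sigma^B=\mathbf 1_{\up u}(\omega)\prod_{b\notin B}(1-\delta)^{|\omega|_b},
\]
which tends to $\mathbf 1_{\up u}(\omega)$ as $\delta\to0$. Summing over $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:colouring} gives (2)$\Rightarrow$(1), and (3)$\Rightarrow$(4) was noted after the definition. Lemma~\ref{lem:thin}, Theorem~\ref{thm:finite} and Lemma~\ref{lem:closure} give (3)$\Rightarrow$(2), with $\chi(k)$ colours.

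(1)$\Rightarrow$(3). Consider the finitely many pairs $(m',m)$ such that some finite run $x'$ of the implementation leads to $m'$, while $\pi(x')$ leads to $m$. If $\omega'$ is a run from $m'$, then $\pi(\omega')$ is what remains of $\pi(x'\cdot\omega')$ after its prefix $\pi(x')$. So it is a run from $m$. Let $f_{m',m}$ be the cylinder function of its law under $\lambda_{m'}$. Then $f_\mu=\sum_{m'}\iota(m')f_{m',m_0}$, summed over the initial markings.

Let $Y(m',t)$ be the set of finite runs from $m'$ that have a greatest event, mapped to $t$, and whose other events are auxiliary. The run $\pi(\omega')$ contains $[t]$ if and only if $\omega'$ contains some $y\in Y(m',t)$. This $y$ is unique, since the events mapped to $t$ are totally ordered. By the product formula, given $\up y$ the remainder of the run has law $\lambda_{m'y}$. Hence
\[
f_{m',m}(tw)=\sum_{y\in Y(m',t)}\lambda_{m'}(\up y)\,f_{m'y,\,mt}(w).
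\]
The coefficients sum to at most $1$. Grouping the terms by the marking $m'y$ gives the matrices $M(t)$.

(4)$\Rightarrow$(2), for maximal $\mu$. For finite runs $x$, put $g_{\delta,\eps}(x)=\rho_{\delta,\eps}(x)\,\mu(\up x)$. By Lemma~\ref{lem:cuts}, this is computed from any linearisation of $x$ with at most $k'=2^{|P|+3n}k$ states. For a finite run $u$, Tonelli's theorem gives
\[
Z_{\delta,\eps}(u):=\sum_{x\supseteq u}g_{\delta,\eps}(x)=\int\Sigma_{\delta,\eps}(u,\omega)\,d\mu(\omega)\leq2^n.
\]
Let $\eps$ and $\delta$ range over the numbers $1/j$, $j\geq2$. By Lemma~\ref{lem:cuts}, the reverse Fatou lemma in $\eps$, and dominated convergence in $\delta$,
\begin{equation}\label{eq:iterated}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \bigl|Z_{\delta,\eps}(u)-\mu(\up u)\bigr|=0.
\end{equation}
There are countably many finite runs. So there is one sequence of pairs $(\delta,\eps)$ along which $Z_{\delta,\eps}(u)\to\mu(\up u)$ for all $u$. In particular, $Z_{\delta,\eps}(\emptyset)\to1$. The terminating laws $g_{\delta,\eps}/Z_{\delta,\eps}(\emptyset)$ therefore converge to $\mu$, and they satisfy~\eqref{eq:atoms} with $k'$ states. Theorem~\ref{thm:finite} and Lemma~\ref{lem:closure} give a colouring with at most $\chi(k')$ colours.
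\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:effective}]
In both approximations, before normalisation, the weights are rational functions of the parameters, with coefficients in the given field. Each is identically zero or is positive for all parameters in $(0,1)$. So the set $Q$ and the forecast net, apart from its probabilities, do not depend on the parameters. They are found by graph searches.

The numbers $H(q)$ and the hitting probabilities of the chain solve nonsingular linear systems, because the chain stops almost surely. The normalising constant is a linear combination of the $H(q)$. By the strong Markov property, $\Pr_q(S_0=\sigma)$ is a product of hitting probabilities. So all probabilities of the forecast net are computable rational functions of the parameters, with values in $[0,1]$.

Let $\eps\to0$, and then $\delta\to0$ if $\delta$ is present. These iterated limits of bounded rational functions exist, lie in the given field, and can be computed. By~\eqref{eq:poly}, together with Lemma~\ref{lem:thin} or~\eqref{eq:iterated}, the limit probabilities implement $\mu$.
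\end{proof}

\section{Proofs of results in Section~\ref{sec:apps}}

\begin{lem}[Aux.]\label{lem:fairmax}
Every fair run is maximal.
\end{lem}

\begin{proof}
Suppose $t$ finds all its input tokens among those left unconsumed by $\omega$. Let $x_0$ be a finite prefix after which they are all present. Take a linearisation of $\omega$. Let $m$ be its last marking if it is finite, and a marking that it visits infinitely often otherwise. Then $m$ enables $t$ and is reachable after each finite prefix. Fairness gives $x\supseteq x_0$ with $x\cdot[t]\subseteq\omega$. By safety, this occurrence of $t$ consumes the tokens in question, a contradiction.
\end{proof}

Let $A\subseteq T$ be nonempty and connected. Let $\cC$ be a set of reachable markings that is closed under firings from $A$ and strongly connected by them. Assume that each member of $A$ is enabled somewhere in $\cC$. In the next lemma, all runs and firing sequences use only transitions of $A$, and fairness refers to this subnet. For $m\in\cC$, let $G_m(z)=\sum_xz^{|x|}$, summed over the finite runs from $m$.

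\begin{lem}[Aux.]\label{lem:uniform}
The series $G_m$ are rational and have a common radius of convergence $z_\cC\in(0,1]$. For $0<z<z_\cC$, let $\nu_{m,z}$ give each finite run $x$ the probability $z^{|x|}/G_m(z)$. As $z\to z_\cC$, these laws converge to a law $\nu_m$ under which almost every run is fair.
\end{lem}

\begin{proof}
The limit is constructed as in~\cite{Ab19}. By Lemma~\ref{lem:plans}, $G_m$ counts paths in a finite graph, so it is rational. There are between $1$ and $n^j$ runs with $j$ events. For a firing sequence $w$ from $m$, we have $G_m(z)\geq z^{|w|}G_{mw}(z)$. By strong connectedness, the radius is common to all $m\in\cC$ and lies in $[1/n,1]$. Moreover, the ratios $G_{m'}/G_m$ stay bounded away from $0$ and $\infty$ as $z\to z_\cC$. Being rational, they converge. By Pringsheim's theorem $z_\cC$ is a pole, so $G_m(z)\to\infty$.

On firing sequences, the cylinder function of $\nu_{m,z}$ is $z^{|w|}G_{mw}(z)/G_m(z)$. Its limit $f_m$ therefore satisfies
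\begin{equation}\label{eq:chainrule}
f_m(w)>0,\qquad f_m(wv)=f_m(w)f_{mw}(v).
\end{equation}
The runs form a compact subset of $\{0,1\}^E$, where $E$ is the set of events. Cylinders are clopen in it. Singletons of finite runs are clopen too, since only finitely many events are enabled after a finite run. By weak compactness, $f_m$ is the cylinder function of a law $\nu_m$. For finite $x$ we get $\nu_m(\{x\})=\lim z^{|x|}/G_m(z)=0$. So almost every run is infinite.

Fix $a\in A$, $m'\in\cC$ and a firing sequence $v$ from $m'$. For each $m''\in\cC$, choose a firing sequence $w_{m''}$ from $m''$ as follows. It goes to $m'$, fires $v$, makes $n$ rounds each containing every member of $A$, and ends with an occurrence of $a$. Since $A$ is connected, all its events up to the end of $v$ lie below this last occurrence. Let $K$ bound the number of occurrences of $a$ in these sequences, and put $\eta=\min_{m''}f_{m''}(w_{m''})>0$.

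For $j\geq1$, let $V_j$ be the downward closure of the $j$-th occurrence of $a$, when there is one. Suppose $V_{j+K}$ exists. Call $j$ \emph{good} if some finite run $x\supseteq V_j$ leads to $m'$ and satisfies $x\cdot[v]\subseteq V_{j+K}$, and \emph{bad} otherwise. This is determined by $V_{j+K}$.

For each possible value $y$ of $V_j$, the event $\{V_j=y\}$ is the cylinder $\up y$. Given this event, by~\eqref{eq:chainrule} the run continues with $w_{my}$ with probability at least $\eta$, and then $j$ is not bad. Conditioning successively on $V_j,V_{j+K},\dots$, we find that $j,j+K,\dots,j+(h-1)K$ are all bad with probability at most $(1-\eta)^h$. So, almost surely, if $a$ occurs infinitely often then infinitely many $j$ are good. This holds simultaneously for the countably many triples $(a,m',v)$.

In an infinite run, some $a$ does occur infinitely often. Taking for $v$ a single transition shows that, almost surely, every member of $A$ does. Since $A$ is connected, the sets $V_j$ then exhaust the run, as in~\eqref{eq:absorb}. The existence of arbitrarily large good indices now gives fairness.
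\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
Call a reachable marking $m$ \emph{recurrent} if it can be reached again from every marking reachable from it. Every finite run extends to one that leads to a recurrent marking.

Fix a recurrent $m$. Let $A_1,\dots,A_h$ be the connected components of the set of transitions that occur in runs from $m$. Here $h=0$ if $m$ is a deadlock. The components touch disjoint sets of places, so a run from $m$ is a tuple of runs, one over each $A_i$. Let $\cC_i$ be the set of markings reachable from $m$ using $A_i$. Projecting firing sequences onto $A_i$ shows that $\cC_i$ is strongly connected and that every member of $A_i$ is enabled in it. So Lemma~\ref{lem:uniform} applies to each $(A_i,\cC_i)$. Let $\nu^m$ be the product of the limit laws. A marking reachable from $m$, and a firing sequence from it, also split into components. So a tuple of fair runs is fair, and $\nu^m$-almost every run is fair.

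Define $\mu$ as follows. Among the finite runs that lead to recurrent markings, draw $u$ with probability proportional to $(2n)^{-|u|}$. These weights have a finite sum. Then continue with $\nu^{m_0u}$. The law $\mu$ is positive. Almost every run is fair, and hence maximal by Lemma~\ref{lem:fairmax}.

For $\theta\in(0,1)$, define $\mu_\theta$ in the same way, using $\nu_{m,\theta z_{\cC_i}}$ in the $i$-th component. This law is terminating. For fixed $u$, the continuations that contain a given finite run form a product of cylinders, or the empty set. Dominated convergence over $u$ therefore gives $\mu_\theta\to\mu$ as $\theta\to1$.

A weighted automaton computes $\mu_\theta(\{x\})$ from any linearisation of $x$. It guesses the recurrent marking $m$, and guesses for each letter whether it belongs to $u$. It stores the marking reached by the letters in $u$, and the set of the other letters read so far. A letter may be put in $u$ only if it is independent of that set. The guesses then correspond bijectively to the prefixes $u$ of $x$. A letter in $u$ has weight $1/(2n)$. A letter outside $u$ has weight $\theta z_{\cC_i}$ if it belongs to $A_i$, and weight $0$ if it belongs to no component. The final weight checks that $u$ leads to $m$ and supplies the normalising constants. This takes at most $2^{2|P|+n}$ states.

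Theorem~\ref{thm:finite} and Lemma~\ref{lem:closure} now give the colouring. The weights are rational functions of $\theta$ with computable real algebraic coefficients, and their zero pattern is constant. So the limit is computed as in Proposition~\ref{prop:effective}.

Finally, take a linearisation of a maximal run of $N$. By positivity, each of its finite prefixes lifts to the colouring. By K\"onig's lemma, so does the whole sequence. The lifted run is maximal, since an extension of it would extend its image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
We recall two facts about a stopping prefix $B$ of an unfolding $E$. First, for a finite run $u$, let $E^u$ be the set of events outside $u$ and not in conflict with it. This is the unfolding from the marking reached by $u$. Immediate conflict in $E^u$ is the restriction of immediate conflict in $E$, so $B\cap E^u$ is a stopping prefix of $E^u$. In particular, the unfolding from every reachable marking is locally finite.

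Second, if $\omega$ is a maximal run, then $\omega\cap B$ is a maximal configuration of $B$. Otherwise some $e\in B\setminus\omega$ extends $\omega\cap B$. By maximality, $e$ is in conflict with $\omega$. So some event of $\down e$ is in immediate conflict with an event of $\omega$. The latter event lies in $B$, a contradiction.

For each reachable $m$, choose a finite stopping prefix $B_m$ of the unfolding from $m$ that contains all its minimal events. Let $h$ bound the length of the causal chains in all the $B_m$. As generators, take the laws $u\cdot\mu_{mu}$ of the runs $u\cdot\omega$ with $\omega$ drawn from $\mu_{mu}$. Here $m$ is reachable, $u$ is a run from $m$ with chains of length at most $h$, and $mu\in\cM$. Such a run has at most $nh$ events, so there are finitely many generators. They include $\mu_{m_0}$.

Fix a generator, let $E$ be the unfolding from $m$, and put $B=B_m\cap E^u$. By the two facts and~\eqref{eq:AB},
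\[
u\cdot\mu_{mu}=\sum_v\mu_{mu}(\up v)\ (u\cup v)\cdot\mu_{muv},
\]
where $v$ ranges over the maximal configurations of $B$. Each $muv$ belongs to $\cM$. A chain in $u\cup v$ lies in $u$ or in $B_m$, according to its last event, so its length is at most $h$.

Let $t\in T$. If $t$ is not enabled at $m$, the cylinder function of the generator vanishes on all words $tw$. Otherwise let $e\in B_m$ be the minimal event labelled $t$. For each $v$, either $e\in u\cup v$ or $e$ is in conflict with $u\cup v$, since otherwise it would extend $v$ inside $B$. In the second case, the cylinder function of $(u\cup v)\cdot\mu_{muv}$ vanishes on all words $tw$. In the first case, its value at $tw$ is the value at $w$ of the cylinder function of $((u\cup v)\setminus\{e\})\cdot\mu_{muv}$, which is a generator from $mt$. So $\mu_{m_0}$ is finitely generated, and Theorem~\ref{thm:main} applies.
\end{proof}

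\section{Proofs of results in Section~\ref{sec:limits}}

\begin{proof}[Proof of Proposition~\ref{prop:race}]
The law satisfies $f_\mu(a^ib^jc)=\binom{i+j}{i}3^{-i-j-1}$. Since $\binom{i+j}{i}=\sum_h\binom ih\binom jh$, every leading square submatrix of $\bigl(\binom{i+j}{i}\bigr)_{i,j}$ is a product of two unitriangular matrices. So the matrix $(f_\mu(a^ib^jc))_{i,j}$ has infinite rank. A matrix $(\alpha M(a)^iM(b)^jM(c)\beta)_{i,j}$ has rank at most the number of states. Hence $\mu$ is not rational, and by Theorem~\ref{thm:main} it has no implementation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
(1) The only maximal run that contains $b$ also contains $a$, so $f_\mu(ab)=f_\mu(b)>0$. Since $m_0a=m_0$, a Markov measure would satisfy $f_\mu(ab)=f_\mu(a)f_\mu(b)$. Then $f_\mu(a)=1$ and so $f_\mu(c)=0$, contrary to positivity.

(2) A run built in the proof of Lemma~\ref{lem:product} has exactly one minimal event for each initially enabled cell. So the number of minimal events depends only on the initial marking. The run $[c]$ has one minimal event, and the maximal run containing $b$ has two. Both have positive probability.

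(3) Some initial marking produces runs with image $[a^jc]$ for infinitely many $j$. For each such $j$, choose draws that give such a run, as in the proof of Lemma~\ref{lem:product}. The draws range over a countable product of finite sets, so a subsequence converges. The limit draws give a maximal run $\omega'$. Each finite prefix of $\omega'$ is contained in all but finitely many runs of the subsequence. So $\pi(\omega')$ contains neither $b$ nor $c$, and is not maximal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Two writers each choose $\ell$ bits, and a third component checks that the two words are equal. The initial marking is $\{x_0,y_0,z_0,p\}$. For $1\leq i\leq\ell$ and $j\in\{0,1\}$ there are transitions
\[
\{x_{i-1}\}\to\{x_i,x_i^j\},\qquad\{y_{i-1}\}\to\{y_i,y_i^j\},\qquad\{z_{i-1},x_i^j,y_i^j\}\to\{z_i\}.
\]
Add $b:\{p\}\to\{p'\}$ and $c:\{z_\ell,p\}\to\{p''\}$. This net is safe and acyclic.

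Take a colouring with a positive maximal law. For each $v\in\{0,1\}^\ell$ there is an initial marking $m_v$, of positive probability, from which both writers choose $v$ and $c$ fires with positive probability. In $m_v$, the token over $p$ has address $c$.

Suppose $m_v=m_{v'}$ with $v\neq v'$. The writers use disjoint sets of places. So, from this marking, the first chooses $v$ and the second chooses $v'$ with positive probability. Then $c$ never fires. Neither does $b$, because of the address of its token. The image of the run is not maximal, a contradiction.

There are thus at least $2^\ell$ initial markings. Each consists of four coloured tokens, so $|C|^4\geq2^\ell$.
\end{proof}

\end{document}
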